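\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\bt}{\tilde{\mathbf b}}
\newcommand{\ff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\jj}{\mathbf j}
\newcommand{\JJ}{\mathbf J}
\newcommand{\ee}{\mathbf e}
\newcommand{\vv}{\mathbf v}
\newcommand{\EE}{\mathcal E}
\newcommand{\BMO}{{\rm BMO}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Accretivity in arbitrary open sets]
{Accretivity of second order differential operators in arbitrary open sets}
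\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal L=\dv(A\nabla\cdot)+\mathbf b\cdot\nabla+c$ have complex
distributional coefficients in an arbitrary open set $\Omega\subseteq\R^n$,
the real symmetric part of $A$ being uniformly elliptic. We give a condition,
consisting of a decomposition of the drift and a Riccati inequality, which is
necessary for the accretivity of $-\mathcal L$, and is sufficient after a
change of one constant. This removes from the criterion of Maz'ya and
Verbitsky both the restriction $\Omega=\R^n$ and the a priori form bounds on
the potential. We also characterize form bounded operators in arbitrary open
sets, and the density--current pairs of mixed states with finite kinetic
energy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In an open set $\Omega\subseteq\R^n$, $n\ge2$, consider the operator
\begin{equation}\label{L}
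\mathcal Lu=\dv(A\nabla u)+\mathbf b\cdot\nabla u+c\,u,
\end{equation}
whose coefficients are complex-valued distributions. Replacing $\mathbf b$ by
$\mathbf b-\Div A$, one covers operators in nondivergence form as well. (The
operators $\Div$ and $\Curl$ are defined in Sec.~\ref{tools}.) One calls
$-\mathcal L$ \textit{accretive} if
${\rm Re}\,\langle-\mathcal Lu,u\rangle\ge0$ for every complex-valued
$u\in C_0^\infty(\Omega)$.

Let $A^s$ and $A^c$ be the symmetric and skew-symmetric parts of $A$.
Following Maz'ya and Verbitsky \cite{MV19}, put
\begin{equation}\label{coeff}
P={\rm Re}\,A^s,\quad
\bt=\tfrac12\big[{\rm Im}\,\mathbf b-\Div({\rm Im}\,A^c)\big],\quad
\sigma={\rm Re}\,c-\tfrac12\dv({\rm Re}\,\mathbf b).
\end{equation}
As in their main theorem, we take $P$ to be a measurable matrix function with
\begin{equation}\label{ell}
m|\xi|^2\le P(x)\xi\cdot\xi\le M|\xi|^2,\qquad
\xi\in\R^n,\ \text{a.e. }x\in\Omega,
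\end{equation}
where $0<m\le M<\infty$. In terms of the \textit{current}
$\JJ(u)={\rm Im}\,(\bar u\nabla u)$, integration by parts gives
\cite[Sec.~3]{MV19}
\begin{equation}\label{form}
{\rm Re}\,\langle-\mathcal Lu,u\rangle
=\int_\Omega P\nabla u\cdot\nabla\bar u\,dx
+2\langle\bt,\JJ(u)\rangle-\langle\sigma,|u|^2\rangle .
\end{equation}
Any real distributions $\bt$ and $\sigma$ can occur here.

The case $\bt=0$ was settled for all $\Omega$ by Jaye, Maz'ya and Verbitsky
\cite{JMV}. For $P=I$, their criterion is the solvability of the Riccati
inequality $\sigma\le\dv\bg-|\bg|^2$ with $\bg\in L^2_{\rm loc}(\Omega)^n$.
For general $\bt$, set
\[
[h]^2=\int_\Omega P\nabla h\cdot\nabla h\,dx-\langle\sigma,h^2\rangle .
\]
By \cite[Proposition 2.1]{MV19}, $-\mathcal L$ is accretive exactly when this
form is nonnegative and the commutator inequality
\begin{equation}\label{comm}
|\langle\bt,u\nabla v-v\nabla u\rangle|\le B\,[u]\,[v],\qquad
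u,v\in C_0^\infty(\Omega)\text{ real},
\end{equation}
holds with $B=1$.

The main theorem of \cite{MV19} (Theorem 2.7; see also the survey
\cite{MVs}) turns this into conditions on the coefficients when $\Omega=\R^n$.
It uses the form bounds
\begin{align}
\langle\sigma,h^2\rangle&\le(1-\epsilon)\int_\Omega P\nabla h\cdot\nabla h\,dx,
\label{upper}\\
\langle\sigma,h^2\rangle&\ge-K\int_\Omega P\nabla h\cdot\nabla h\,dx,
\label{lower}
\end{align}
for real $h\in C_0^\infty(\Omega)$, where $0<\epsilon\le1$ and $K\ge0$. Call a
function $V\ge0$ \textit{admissible} in $\Omega$ if
$\int Vh^2\,dx\le{\rm const}\int|\nabla h|^2dx$ for all such $h$. The theorem
says that accretivity and \eqref{lower} imply $\bt=\nabla f+\Div G$, where
$|\nabla f|^2$ is admissible and $G$ is a skew-symmetric matrix field in
$\BMO$. Conversely, such a representation with small norms, together with
\eqref{upper}, implies accretivity.

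The form bounds serve to replace $[h]$ by the Dirichlet norm, so that the
characterization of form bounded drifts in $\R^n$ \cite[Lemma 4.8]{MV06}
becomes applicable. They are restrictive. Condition \eqref{lower} excludes
$\sigma=-1$ and $\sigma=-|x|^2$. In $\R^2$, which carries no nonzero form
bounded potentials, an accretive operator satisfies it only if $\sigma=0$.
Moreover, the representation $\bt=\nabla f+\Div G$ can fail without
\eqref{lower}; see Sec.~\ref{examples}.

Our main result, Theorem \ref{main}, is a criterion valid for \textit{every}
open set $\Omega$ and \textit{every} $\sigma$. As in \cite{MV19}, the necessary
and the sufficient conditions differ in the size of a constant. Theorem
\ref{thm-comm} characterizes \eqref{comm} under the sole assumption
\eqref{upper}, which cannot be omitted. Corollary \ref{cor-fb} extends the
form boundedness theorem of \cite{MV06} from $\R^n$ to all open sets. To our
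knowledge, such characterizations in general open sets were previously
available only for Schr\"odinger operators \cite{JMV}.

The proofs rest on Theorem \ref{thm-rep}, which solves the system
\[
\sum_k|u_k|^2=w^2,\qquad\sum_k\JJ(u_k)=\jj
\]
with an optimal bound, up to a constant factor, for
$\sum_k\int|\nabla u_k|^2dx$. Its prototype is the decomposition of the Hardy
space $H^1$ into sums of div-curl products due to Coifman, Lions, Meyer and
Semmes \cite{CLMS}. The new feature is the first equation. It keeps the
functions $u_k$ supported in $\Omega$, and it fixes the contribution of
$\sigma$ to \eqref{form}, which therefore never has to be estimated.

The same system is the representability problem of current density functional
theory. Sufficient conditions for its solvability were found by Lieb and
Schrader \cite{LS}, by Tellgren, Kvaal and Helgaker \cite{TKH}, and by Csirik,
Laestadius and Tellgren \cite{CLT}. The last paper notes the lack of an
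explicit characterization. Corollary \ref{cor-dft} supplies one for mixed
states.

\section{Main results}

We write $\|\cdot\|$ for the $L^2$ norm, and $C$ for positive constants which
depend only on $n$. The convention $0/0=0$ is in force, and $a/0=\infty$ for
$a>0$.

\subsection{Main theorem in an arbitrary open set}

We consider decompositions
\begin{equation}\label{dec}
\bt=\ff+\Div G\quad\text{in }D'(\Omega)^n,
\end{equation}
where it is always understood that $\ff\in L^2_{\rm loc}(\Omega)^n$ is real,
and $G\in\BMO(\R^n)^{n\times n}$ is real and skew-symmetric.

\begin{theorem}\label{main}
There is a constant $C_0=C_0(n)$ with the following property. Let
$\Omega\subseteq\R^n$ be any open set, let $\mathcal L$, $P$, $\bt$, $\sigma$
be given by \eqref{L} and \eqref{coeff}, and assume \eqref{ell}.

{\rm(i)} If $-\mathcal L$ is accretive, then there exist a decomposition
\eqref{dec} and a real field $\bg\in L^2_{\rm loc}(\Omega)^n$ such that
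\begin{equation}\label{ric}
\|G\|_{\BMO}\le t,\qquad
\sigma\le\dv\bg-\frac{|\ff|^2+|\bg|^2}{t}\quad\text{in }D'(\Omega),
\end{equation}
with $t=C_0M$.

{\rm(ii)} Conversely, if \eqref{dec} and \eqref{ric} hold with $t=m/C_0$, then
$-\mathcal L$ is accretive. The same is true if \eqref{ric} is replaced by
\begin{equation}\label{ric2}
\|G\|_{\BMO}\le\frac{\epsilon m}{C_0},\qquad
\sigma\le\dv\bg-\frac{P^{-1}\ff\cdot\ff+P^{-1}\bg\cdot\bg}{1-\epsilon}
\end{equation}
for some $\epsilon\in[0,1)$.
\end{theorem}

Taking $P=\Lambda I$, we see that real distributions $\bt$, $\sigma$ satisfy
\begin{equation}\label{semi}
\langle\sigma,|u|^2\rangle-2\langle\bt,\JJ(u)\rangle
\le\Lambda\|\nabla u\|^2,\qquad u\in C_0^\infty(\Omega),
\end{equation}
for some $\Lambda>0$ \textit{if and only if} \eqref{dec} and \eqref{ric} hold
for some $t>0$. The infima of $\Lambda$ and of $t$ agree up to the factor
$C_0$, whatever the geometry of $\Omega$. Note also that $G$ belongs to $\BMO$
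of the whole space, although $\Omega$ need not be an extension domain.

\begin{remark}
Testing \eqref{ric} on $h^2$ and using
$2|h\,\bg\cdot\nabla h|\le t^{-1}|\bg|^2h^2+t|\nabla h|^2$, we get
\begin{equation}\label{fbound}
t^{-1}\|h\ff\|^2\le t\|\nabla h\|^2-\langle\sigma,h^2\rangle,\qquad
h\in C_0^\infty(\Omega)\text{ real}.
\end{equation}
Thus $\ff$ may be large where $\sigma$ is very negative. If \eqref{lower}
holds, then $|\ff|^2$ is admissible. For $\Omega=\R^n$ this is the conclusion
of \cite[Theorem 2.7(i)]{MV19}, since $\ff$ can then be chosen to be a
gradient by \cite[Lemma 4.8]{MV06}. In general we obtain $\ff$, $\bg$ and $G$
by duality, and not by explicit formulas.
\end{remark}

\subsection{The commutator inequality}

\begin{theorem}\label{thm-comm}
Let $\Omega$ be any open set, and assume \eqref{ell} and \eqref{upper}. Then
\eqref{comm} holds for some $B>0$ if and only if, for some $B'>0$, there is a
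decomposition \eqref{dec} with
\begin{equation}\label{Bprime}
\|G\|_{\BMO}\le B',\qquad
\|h\ff\|\le B'\,[h]\quad\text{for all real }h\in C_0^\infty(\Omega).
\end{equation}
The infima of $B$ and of $B'$ are comparable, with constants depending only on
$n$, $m$, $M$ and $\epsilon$.
\end{theorem}

This contains the sufficiency part of \cite[Theorem 2.7]{MV19}. It applies, for
instance, to $[h]^2=\|\nabla h\|^2+\int h^2d\mu$ with any nonnegative Radon
measure $\mu$ in $\Omega$.

\subsection{Form boundedness}

The next statement requires no ellipticity.

\begin{cor}\label{cor-fb}
Let $\Omega$ be any open set. The operator \eqref{L} satisfies
\[
|\langle\mathcal Lu,v\rangle|\le{\rm const}\,\|\nabla u\|\,\|\nabla v\|,
\qquad u,v\in C_0^\infty(\Omega),
\]
if and only if $A^s\in L^\infty(\Omega)^{n\times n}$ and
\[
\mathbf b-\Div A^c=\ff+\Div G,\qquad c=\dv\mathbf h\qquad\text{in }\Omega,
\]
for some complex-valued $\ff$, $\mathbf h$, $G$ such that
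$|\ff|^2+|\mathbf h|^2$ is admissible in $\Omega$ and
$G\in\BMO(\R^n)^{n\times n}$ is skew-symmetric.
\end{cor}

\subsection{Densities and currents}

For a countable family $U=(u_k)$ of complex functions in
$W^{1,2}_{\rm loc}(\R^n)$, put
\[
|U|^2=\sum_k|u_k|^2,\qquad|\nabla U|^2=\sum_k|\nabla u_k|^2,\qquad
\JJ(U)=\sum_k\JJ(u_k).
\]
The last series is dominated by $|U|\,|\nabla U|$. For a nonnegative
$w\in W^{1,2}(\R^n)$ and a real $\jj\in L^1(\R^n)^n$, let
\begin{equation}\label{energy}
\EE(w,\jj)=\|\nabla w\|^2+\int_{\R^n}\frac{|\jj|^2}{w^2}\,dx
+\|\Curl\jj\|_{H^1}\in[0,\infty],
\end{equation}
where $H^1$ is the real Hardy space on $\R^n$.

\begin{theorem}\label{thm-rep}
For $w$ and $\jj$ as above, a family $U$ with
\[
|U|=w,\qquad\JJ(U)=\jj\quad\text{a.e.},\qquad\|\nabla U\|<\infty
\]
exists if and only if $\EE(w,\jj)<\infty$. Moreover,
\[
C^{-1}\EE(w,\jj)\le\inf_U\|\nabla U\|^2\le C\,\EE(w,\jj).
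\]
\end{theorem}

The Pauli constraint can be added. Let $\gamma$ be a trace class operator on
$L^2(\R^n)$ with $0\le\gamma\le1$ and $\Tr(-\Delta\gamma)<\infty$. If
$\gamma=\sum_k\langle\cdot,u_k\rangle u_k$ is any expansion of it, orthogonal
or not, then its density, paramagnetic current and kinetic energy are
$\rho_\gamma=|U|^2$, $\jj_\gamma=\JJ(U)$ and
$\Tr(-\Delta\gamma)=\|\nabla U\|^2$. Denote by $T(\rho,\jj)\in[0,\infty]$ the
infimum of $\Tr(-\Delta\gamma)$ over all such $\gamma$ with $\rho_\gamma=\rho$
and $\jj_\gamma=\jj$.

\begin{cor}\label{cor-dft}
Let $\rho\ge0$, $\sqrt\rho\in W^{1,2}(\R^n)$, and let $\jj\in L^1(\R^n)^n$ be
real. Then
\[
C^{-1}T(\rho,\jj)\le\int_{\R^n}\rho^{1+2/n}dx+\EE(\sqrt\rho,\jj)
\le C\,T(\rho,\jj).
\]
In particular, $T(\rho,\jj)<\infty$ if and only if $|\jj|^2/\rho\in L^1$ and
$\Curl\jj\in H^1$.
\end{cor}

By Coleman's theorem \cite{Co}, the operators $0\le\gamma\le1$ of integer
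trace $N$ are the one-particle density matrices of mixed states of $N$
fermions. For $\int\rho\,dx=N$, the corollary therefore characterizes the
mixed-state $N$-representable pairs. For comparison, the upper bound in
\cite[Theorem 3.2]{CLT} has better constants in the leading terms. However, it
requires the full derivative of $\jj/\rho$, in some gauge, to lie in
$L^1(\rho\,dx)$.

\subsection{Examples}\label{examples}

In both examples $P=I$.

(a) \textit{The field $\ff$ cannot always be taken to be a gradient.} Let
$\Omega=\R^n$, $\bt=(-x_2,x_1,0,\dots,0)$ and $\sigma=-|\bt|^2$. Then
\eqref{ric2} holds with $\ff=\bt$, $\bg=0$, $G=0$ and $\epsilon=0$, so
$-\mathcal L$ is accretive. Take $\varphi\in C_0^\infty(\R^n)$ with integral
$1$, and let $\jj=(\partial_2\varphi,-\partial_1\varphi,0,\dots,0)$. Then
$\langle\bt,\jj(\cdot/R)\rangle=2R^{n+1}$. On the other hand, $\dv\jj=0$, so
\[
\langle\nabla f+\Div G,\jj(\cdot/R)\rangle=O(R^{n-1})
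\]
for any distribution $f$ and any $G\in\BMO$. Hence the conclusion of
\cite[Theorem 2.7(i)]{MV19} is false without \eqref{lower}.

(b) \textit{The term $\Div G$ requires a margin.} Let $n\ge3$,
$\Omega=\R^n\setminus\{0\}$, and
\[
\bg=\frac{n-2}2\,\frac{x}{|x|^2},\qquad
\sigma=\dv\bg-|\bg|^2=\frac{(n-2)^2}{4|x|^2}.
\]
Let $\bt=\Div G$, where the only nonzero entries of $G$ are
$G_{12}=-G_{21}=\delta x_2\zeta$, with $\delta>0$ and
$\zeta\in C_0^\infty(\Omega)$ equal to $1$ near $x^0=(1,0,\dots,0)$. Put
$\phi=|x|^{1-n/2}$ and $u_k=\phi\,\eta(k^{-1}\log|x|)$, where
$\eta\in C_0^\infty(\R)$ equals $1$ near $0$. Since $\Delta\phi+\sigma\phi=0$,
we have $[u_k]^2=\|\phi\nabla(u_k/\phi)\|^2=O(1/k)$. For large $k$,
\[
\langle\bt,u_k\nabla v-v\nabla u_k\rangle=-2\int v\,\bt\cdot\nabla\phi\,dx .
\]
This is nonzero for a suitable $v$, because $\bt\cdot\nabla\phi\ne0$ at $x^0$.
So \eqref{comm} fails for every $B$, however small $\delta$ is. Thus Theorem
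\ref{thm-comm} is false for $\epsilon=0$, and the denominator $1-\epsilon$ in
\eqref{ric2} cannot be replaced by $1$.

\section{Proof of Theorem \ref{thm-rep}}

We regard a family $U$ as a map into $\ell^2$, and denote its Lipschitz
constant by $\Lip U$. Then $|\nabla U|\le\sqrt n\,\Lip U$ a.e. The symbol
$\oplus$ stands for the disjoint union of families; the quantities $|U|^2$,
$|\nabla U|^2$ and $\JJ(U)$ are additive under it. Let $\ee\in\R^n$ be a unit
vector.

The first lemma attaches plane waves to the level sets of a function.
Superpositions of a similar kind are used in \cite{LLS} and \cite{CLT}.

\begin{lemma}\label{waves}
Let $\lambda>0$ and $F\colon\R^n\to\R$, with $\Lip F\le\lambda^2$. There is a
family $V$ such that
\[
|V|\le|F|/\lambda,\qquad\Lip V\le C\lambda,\qquad\JJ(V)=F\ee\quad\text{a.e.}
\]
\end{lemma}

\begin{proof}
We may assume $\lambda=1$: in general, treat $F/\lambda^2$ and multiply the
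resulting family by $\lambda$. Fix a real $\chi\in C_0^\infty((1,4))$ with
$\sum_{\nu\in\mathbb Z}\chi(2^{-\nu}s)^2=1$ for $s>0$. Let
$\beta(s)=\sqrt s\,\chi(s)$ for $s>0$, and $\beta(s)=0$ otherwise. Let $V$
consist of the functions
\[
v_\nu^\pm(x)=2^\nu\beta\big(\pm2^{-\nu}F(x)\big)
\exp(\pm i2^{-\nu}x\cdot\ee),\qquad\nu\in\mathbb Z .
\]
The function $v_\nu^\pm$ vanishes unless $2^\nu<\pm F<2^{\nu+2}$, and on that
set
\[
|v_\nu^\pm|^2=2^\nu|F|\,\chi(2^{-\nu}|F|)^2\le F^2\chi(2^{-\nu}|F|)^2,\qquad
\JJ(v_\nu^\pm)=F\chi(2^{-\nu}|F|)^2\,\ee .
\]
Summation gives $|V|\le|F|$ and $\JJ(V)=F\ee$. Each $v_\nu^\pm$ has Lipschitz
constant at most $\sup|\beta|+\sup|\beta'|$, and at most two of these
functions are nonzero at any point. Hence $\Lip V\le C$.
\end{proof}

\begin{lemma}\label{cut}
Let $0\le z\le w$ be $\lambda$-Lipschitz functions on $\R^n$, and let
$\theta=z/w$. If $H$ is a Lipschitz family (or a single function) with
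$|H|\le aw$ for a constant $a$, then
\[
\Lip(\theta H)\le\Lip H+2a\lambda,\qquad
\JJ(\theta H)=\theta^2\JJ(H)\quad\text{a.e.}
\]
\end{lemma}

\begin{proof}
Since $0\le\theta\le1$ and $\theta w=z$ everywhere,
\[
w(y)|\theta(x)-\theta(y)|\le\theta(x)|w(y)-w(x)|+|z(x)-z(y)|\le2\lambda|x-y|.
\]
The first claim now follows from
\[
|(\theta H)(x)-(\theta H)(y)|\le|H(x)-H(y)|+|H(y)|\,|\theta(x)-\theta(y)|.
\]
The second follows from the product rule on the open set $\{w>0\}$, where
$\theta$ is real and locally Lipschitz. On $\{w=0\}$ both sides vanish.
\end{proof}

The next proposition is the key step. It uses the classical device of
Lipschitz truncation (see \cite{AF}) at all dyadic levels. On passing from one
level to the next, we shrink the family built so far just enough to make room
for the new terms under the bound $w$.

\begin{prop}\label{key}
Let $w,\Gamma\in L^2(\R^n)$ be nonnegative, and let $f$ be real and measurable.
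Suppose that, for all $x,y$ outside a null set $S$,
\begin{equation}\label{hyp}
\begin{gathered}
|f(x)|\le w(x)\Gamma(x),\qquad
|w(x)-w(y)|\le|x-y|\max\{\Gamma(x),\Gamma(y)\},\\
|f(x)-f(y)|\le|x-y|\max\{\Gamma(x),\Gamma(y)\}^2 .
\end{gathered}
\end{equation}
Then there is a family $U$ of functions in $W^{1,2}(\R^n)$ such that
\[
|U|\le w,\qquad|\nabla U|\le C\,\Gamma,\qquad\JJ(U)=f\ee\qquad\text{a.e.}
\]
\end{prop}

\begin{proof}
\textit{Step 1: truncations.} For $k\in\mathbb Z$, let
$E_k=\{x\notin S:\Gamma(x)\le2^k\}$ and $d_k={\rm dist}(\cdot,E_k)$. The sets
$E_k$ are nonempty, increase with $k$, and cover almost all of $\R^n$. The
function
\[
w_k(x)=\inf_{y\in E_k}\big(w(y)+2^k|x-y|\big)
\]
is nonnegative, $2^k$-Lipschitz, and equal to $w$ on $E_k$. Extend $f|_{E_k}$
to a $4^k$-Lipschitz function on $\R^n$, and truncate the extension between
$-2^kw_k$ and $2^kw_k$. By \eqref{hyp}, the resulting function $F_k$ satisfies
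\[
\Lip F_k\le4^k,\qquad|F_k|\le2^kw_k,\qquad F_k=f\ \text{on }E_k .
\]

\textit{Step 2: passing from level $k$ to level $k+1$.} Put
\[
r_k=\min\{w_{k+1},2^{k+1}d_k\},\qquad z_k=\min\{w_k,w_{k+1}-r_k\},\qquad
\theta_k=z_k/w_k .
\]
Then $\Lip z_k\le2^{k+2}$, and
\begin{equation}\label{room}
0\le z_k\le w_k,\qquad z_k+r_k\le w_{k+1}.
\end{equation}
At every point of $E_k$ we have $r_k=0$, and either $\theta_k=1$ or $w_k=f=0$.
Hence
\[
R_k=F_{k+1}-\theta_k^2F_k
\]
vanishes on $E_k$. Two applications of Lemma \ref{cut}, with $a=2^k$ and
$\lambda=2^{k+2}$, give $\Lip(\theta_k^2F_k)\le17\cdot4^k$. So
$\Lip R_k\le21\cdot4^k$, and $|R_k|\le21\cdot4^kd_k$. We also have
$|R_k|\le2^{k+1}w_{k+1}+2^kz_k\le3\cdot2^kw_{k+1}$. Together these bounds give
$|R_k|\le2^{k+4}r_k$. Lemma \ref{waves} with $\lambda=2^{k+4}$ now provides a
family $V_k$ with
\begin{equation}\label{Vk}
|V_k|\le r_k,\qquad\Lip V_k\le C2^k,\qquad\JJ(V_k)=R_k\ee .
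\end{equation}

\textit{Step 3: representation of $F_k\ee$.} For a fixed $l\in\mathbb Z$,
define
\[
U_l^l=0,\qquad U_{k+1}^l=\theta_kU_k^l\oplus V_k\quad(k\ge l).
\]
Thus $U_k^l=\bigoplus_{l\le\nu<k}\theta_{\nu+1}\cdots\theta_{k-1}V_\nu$, where
an empty product equals $1$. We index all these families by one set, with a
block for each $\nu\in\mathbb Z$, and fill the unused blocks with zeros. By
induction on $k$,
\begin{equation}\label{ind}
|U_k^l|\le w_k,\qquad
\JJ(U_k^l)=\big(F_k-(\theta_l\cdots\theta_{k-1})^2F_l\big)\ee,
\end{equation}
and $U_k^l$ is Lipschitz. Indeed, $|U_{k+1}^l|\le z_k+r_k\le w_{k+1}$ by
\eqref{room}, while Lemma \ref{cut} and \eqref{Vk} give
\[
\JJ(U_{k+1}^l)=\theta_k^2\JJ(U_k^l)+R_k\ee,\qquad
\Lip U_{k+1}^l\le\Lip U_k^l+2^{k+3}+C2^k .
\]
Summing a geometric series, we get $\Lip U_k^l\le C2^k$, uniformly in $l$.

Since $\theta_\nu w_\nu\le w_{\nu+1}$ for all $\nu$, we have
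$(\theta_l\cdots\theta_{k-1})^2|F_l|\le2^lw_k$. Decreasing $l$ only adds new
members to $U_k^l$. Letting $l\to-\infty$, we therefore obtain families $U_k$
with
\[
|U_k|\le w_k,\quad\Lip U_k\le C2^k,\quad\JJ(U_k)=F_k\ee,\quad
U_{k+1}=\theta_kU_k\oplus V_k .
\]

\textit{Step 4: the limit $k\to\infty$.} At each point of $E_k$ we have
$V_k=0$, and either $\theta_k=1$ or $U_k=0$. Consequently, for $\nu\le k$,
\[
U_k=U_\nu\ \text{on }E_\nu,\qquad\nabla U_k=\nabla U_\nu\ \text{a.e. on }E_\nu .
\]
So $|\nabla U_k|\le C2^\nu$ a.e.\ on $E_\nu$ for every $\nu\le k$, whereas
$|\nabla U_k|\le C2^k\le C\Gamma$ a.e.\ outside $E_k$. It follows that
$|\nabla U_k|\le2C\Gamma$ a.e.\ in $\R^n$. Further, if $y\in E_0$ is fixed and
$k\ge0$, then considering $x\in E_k$ and $x\notin E_k$ separately, we find
\[
|U_k(x)|\le w_k(x)\le w(x)+w(y)+|x-y|\,\Gamma(x)\quad\text{a.e.}
\]
For almost every $x$, the sequences $U_k(x)$ and $\nabla U_k(x)$ are
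eventually constant. By dominated convergence, $U_k$ converges componentwise
in $W^{1,2}_{\rm loc}$ to a family $U$, with $U=U_k$ and $\nabla U=\nabla U_k$
a.e.\ on $E_k$. This family has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rep}]
Let $|U|=w$, $\JJ(U)=\jj$ and $\|\nabla U\|<\infty$. The Cauchy--Schwarz
inequality gives $|\nabla w|\le|\nabla U|$ and $|\jj|\le w|\nabla U|$. The
series $\sum_k\JJ(u_k)$ converges in $L^1$, and by \eqref{clms}
\[
\sum_k\|\Curl\JJ(u_k)\|_{H^1}\le C\|\nabla U\|^2 .
\]
Hence $\EE(w,\jj)\le C\|\nabla U\|^2$.

Conversely, let $\EE=\EE(w,\jj)<\infty$, so that $\jj=w\vv$ with
$\|\vv\|^2\le\EE$. Let $X$ be the closure in $L^2(\R^n)^n$ of the fields
$w\nabla\psi$ with real $\psi\in C_0^\infty(\R^n)$. Write $\vv=\vv_0+\vv_1$,
where $\vv_0\in X$ and $\vv_1\perp X$.

The part $w\vv_0$ is produced by gauge factors. Choose real $\Psi_k\in
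C_0^\infty(\R^n)$ with $\Psi_0=0$ and
$\|\vv_0-w\nabla\Psi_k\|\le2^{-k}\|\vv_0\|$. For $k\ge1$, put
$\psi_k=\Psi_k-\Psi_{k-1}$, so that $\|w\nabla\psi_k\|\le3\cdot2^{-k}\|\vv\|$.
The family
\[
U^{(0)}=\big(2^{-k/2}w\exp(i2^k\psi_k)\big)_{k\ge1}
\]
satisfies
\[
|U^{(0)}|=w,\quad\JJ(U^{(0)})=\sum_kw^2\nabla\psi_k=w\vv_0,\quad
\|\nabla U^{(0)}\|^2\le\|\nabla w\|^2+9\|\vv\|^2 .
\]
By the first part of the proof, $\|\Curl(w\vv_0)\|_{H^1}\le C\EE$.

The remaining field $w\vv_1=(f_1,\dots,f_n)$ is integrable, and
$\|\Curl(w\vv_1)\|_{H^1}\le C\EE$. It is divergence free in $\R^n$ because
$\vv_1\perp X$. Therefore, with $\mathcal R_\nu$ denoting the Riesz
transforms,
\[
\partial_lf_k=-\sum_{\nu=1}^n\mathcal R_l\mathcal R_\nu
(\partial_\nu f_k-\partial_kf_\nu).
\]
Indeed, the Fourier transforms of both sides are continuous and agree away
from the origin. Thus $\|\nabla f_k\|_{H^1}\le C\EE$. With the functions
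$\omega_w$ and $\omega_{f_k}$ from \eqref{haj}, put
\[
\Gamma=|\vv_1|+2\omega_w+\sum_{k=1}^n(2\omega_{f_k})^{1/2}.
\]
Then $\|\Gamma\|^2\le C\EE$, and \eqref{hyp} holds for each $f=f_k$. Let
$U^{(k)}$ be the family given by Proposition \ref{key} for $f_k$ and the
$k$-th coordinate vector. The family $U'=U^{(0)}\oplus\dots\oplus U^{(n)}$
satisfies
\[
|U'|\le\sqrt{n+1}\,w,\qquad\JJ(U')=\jj,\qquad\|\nabla U'\|^2\le C\EE .
\]

It remains to adjust the density. Apply this construction to $a^2\jj$, where
$a=2\sqrt{n+1}$, and divide the result by $a$. We obtain $U''$ with
$|U''|\le w/2$, $\JJ(U'')=\jj$ and $\|\nabla U''\|^2\le C\EE$. The function
$(s^2-r^2)^{1/2}$ is Lipschitz on the cone $0\le r\le s/2$. Hence
$u_0=(w^2-|U''|^2)^{1/2}$ belongs to $W^{1,2}(\R^n)$, and
$|\nabla u_0|\le C(|\nabla w|+|\nabla U''|)$. Since $u_0$ is real,
$\JJ(u_0)=0$, and $U=u_0\oplus U''$ is the desired family.
\end{proof}

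\section{Proofs of Theorems \ref{main} and \ref{thm-comm}}

We begin with a duality lemma, in which all functions are real.

\begin{lemma}\label{dual}
Let $\ell$ be a linear functional on a subspace $Z\subseteq
C_0^\infty(\Omega)^n$, and let $\sigma\in D'(\Omega)$, $t>0$. Suppose that
\begin{equation}\label{test}
\langle\sigma,w^2\rangle-2\ell(\jj)\le t\,\EE(w,\jj)
\end{equation}
whenever $\jj\in Z$, $w\in C_0^\infty(\Omega)$, $w\ge0$, and $w>0$ on
$\supp\jj$. Then there exist $\ff,\bg\in L^2_{\rm loc}(\Omega)^n$ and a
skew-symmetric $G$ with $\|G\|_{\BMO(\R^n)}\le Ct$ such that
\[
\sigma\le\dv\bg-t^{-1}(|\ff|^2+|\bg|^2),\qquad
\ell(\jj)=\langle\ff+\Div G,\jj\rangle\quad\text{for all }\jj\in Z .
\]
\end{lemma}

\begin{proof}
Let $\jj\in Z$ and $0\le\rho\in C_0^\infty(\Omega)$. Take
$0\le\eta\in C_0^\infty(\Omega)$ equal to $1$ near $\supp\rho\cup\supp\jj$,
and put $w=\eta\sqrt{\rho+\delta}$ with $\delta>0$. Then
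$w^2=\rho+\delta\eta^2$ and
$|\nabla w|^2\le|\nabla\rho|^2/(4\rho)+\delta|\nabla\eta|^2$. Letting
$\delta\to0$ in \eqref{test}, we get
\begin{equation}\label{test2}
\langle\sigma,\rho\rangle-2\ell(\jj)\le
t\int\frac{|\frac12\nabla\rho|^2+|\jj|^2}{\rho}\,dx+t\|\Curl\jj\|_{H^1}.
\end{equation}

Let $L^2_c(\Omega)$ denote the $L^2$ functions with compact support in
$\Omega$. In the vector space
\[
Y=\R\times C_0^\infty(\Omega)\times L^2_c(\Omega)^{2n}\times(H^1)^{n\times n},
\]
consider the sets
\begin{align*}
\mathcal K&=\Big\{(s,\rho,\mathbf a,F)\in Y:\ \rho\ge0,\ \
s\ge t\int\frac{|\mathbf a|^2}\rho\,dx+t\|F\|_{H^1}\Big\},\\
Y_0&=\Big\{\big(s,\rho,(\tfrac12\nabla\rho,\jj),\Curl\jj\big):\
s\in\R,\ \rho\in C_0^\infty(\Omega),\ \jj\in Z\Big\}.
\end{align*}
The function $|\mathbf a|^2/\rho$ is jointly convex and homogeneous of degree
one, so $\mathcal K$ is a convex cone. By \eqref{test2}, the linear functional
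$\Phi=s-\langle\sigma,\rho\rangle+2\ell(\jj)$ on the subspace $Y_0$ is
nonnegative on $Y_0\cap\mathcal K$.

We have $Y=Y_0+\mathcal K$. Indeed, given $y=(s,\rho,\mathbf a,F)$, choose
$\eta\in C_0^\infty(\Omega)$ equal to the constant $1+\sup|\rho|$ near
$\supp\rho\cup\supp\mathbf a$. Then $\rho+\eta^2\ge0$, and
\[
\int\frac{|\mathbf a+(\eta\nabla\eta,0)|^2}{\rho+\eta^2}\,dx
\le\|\mathbf a\|^2+\|\nabla\eta\|^2 .
\]
Hence $y+y_0\in\mathcal K$ for $y_0=(s_0,\eta^2,(\eta\nabla\eta,0),0)\in Y_0$
with $s_0$ large.

By M.~Riesz's theorem (Sec.~\ref{tools}), $\Phi$ has a linear extension to $Y$
which is nonnegative on $\mathcal K$. Write it as
$s+\mu(\rho)+2\alpha(\mathbf a)+\kappa(F)$. Nonnegativity on $\mathcal K$
yields
\begin{equation}\label{pos}
|\kappa(F)|\le t\|F\|_{H^1},\qquad
2|\alpha(\mathbf a)|\le\mu(\rho)+t\int\frac{|\mathbf a|^2}\rho\,dx
\quad(\rho\ge0).
\end{equation}
So $\kappa$ is represented by a matrix field of $\BMO$ norm at most $Ct$. If
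$G$ is its skew-symmetric part, then
$\kappa(\Curl\jj)=2\langle\Div G,\jj\rangle$ by \eqref{parts}.

Taking $\rho\ge1$ on a compact set $e\subset\Omega$ in \eqref{pos}, we see that
$\alpha$ is bounded on the unit ball of $L^2(e)^{2n}$. Hence
$\alpha(\mathbf a)=\int(\bg,\ff)\cdot\mathbf a\,dx$ for some
$\bg,\ff\in L^2_{\rm loc}(\Omega)^n$. The choice
$\mathbf a=t^{-1}\rho\,(\bg,\ff)$ in \eqref{pos} gives
\[
\mu(\rho)\ge t^{-1}\int(|\ff|^2+|\bg|^2)\rho\,dx,\qquad\rho\ge0 .
\]
Finally, the extension agrees with $\Phi$ on $Y_0$, that is,
\[
-\langle\sigma,\rho\rangle+2\ell(\jj)
=\mu(\rho)+\int\bg\cdot\nabla\rho\,dx+2\langle\ff+\Div G,\jj\rangle .
\]
Setting first $\jj=0$ and then $\rho=0$, we obtain both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By \eqref{ell} and \eqref{form}, inequality \eqref{semi} holds with
$\Lambda=M$. Let $\jj\in C_0^\infty(\Omega)^n$ be real, and let
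$0\le w\in C_0^\infty(\Omega)$ be positive on $\supp\jj$. Then
$\EE(w,\jj)<\infty$. Theorem \ref{thm-rep} gives $U=(u_k)$ with $|U|=w$,
$\JJ(U)=\jj$ and $\|\nabla U\|^2\le C\EE(w,\jj)$.

The functions $u_k$ need not be smooth, so we mollify the coefficients, as in
\cite{JMV} and \cite{MV19}. Fix an open set $\Omega'$ with
$\supp w\subset\Omega'\Subset\Omega$. Apply \eqref{semi} to translates of
$u\in C_0^\infty(\Omega')$, and average against a nonnegative mollifier of
small radius $\tau$. This gives
\[
\int\big(\sigma_\tau|u|^2-2\bt_\tau\cdot\JJ(u)\big)\,dx\le M\|\nabla u\|^2 .
\]
The mollified coefficients $\sigma_\tau$ and $\bt_\tau$ are bounded in
$\Omega'$, so the inequality extends to $u\in W_0^{1,2}(\Omega')$. Each $u_k$
lies in this space, since $|u_k|\le w$. Summing over $k$, we get
\[
\int\big(\sigma_\tau w^2-2\bt_\tau\cdot\jj\big)\,dx\le CM\,\EE(w,\jj).
\]
Since $w^2$ and $\jj$ are test functions, we may let $\tau\to0$. This proves
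\eqref{test} with $Z=C_0^\infty(\Omega)^n$, $\ell=\bt$ and $t=CM$. Lemma
\ref{dual} now yields (i), because both conditions in \eqref{ric} become
weaker as $t$ grows.

(ii) Let $Q=tI$ in the case \eqref{ric}, and $Q=(1-\epsilon)P$ in the case
\eqref{ric2}. Testing the inequality for $\sigma$ on $|u|^2$, we find
\begin{multline*}
\int\big(Q\nabla u\cdot\nabla\bar u+2\ff\cdot\JJ(u)\big)\,dx
-\langle\sigma,|u|^2\rangle\\
\ge\int\big|Q^{1/2}\nabla u+u\,Q^{-1/2}(\bg+i\ff)\big|^2dx\ge0 .
\end{multline*}
By \eqref{form} and \eqref{bmo}, it follows that
\[
{\rm Re}\,\langle-\mathcal Lu,u\rangle\ge
\int(P-Q)\nabla u\cdot\nabla\bar u\,dx-C_1\|G\|_{\BMO}\|\nabla u\|^2 .
\]
In both cases the right-hand side is nonnegative if $C_0\ge1+C_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-comm}]
By \eqref{ell} and \eqref{upper},
\begin{equation}\label{coerc}
\epsilon m\|\nabla h\|^2\le[h]^2,\qquad-\langle\sigma,h^2\rangle\le[h]^2 .
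\end{equation}
If \eqref{Bprime} holds, then the Cauchy--Schwarz inequality and \eqref{bmo}
give \eqref{comm} with
$B=\big(2(\epsilon m)^{-1/2}+C_1(\epsilon m)^{-1}\big)B'$.

Conversely, assume \eqref{comm}. By homogeneity in $\bt$, we may take $B=1$.
For real $u,v$, the form \eqref{form} evaluated at $u+iv$ is then at least
$([u]-[v])^2$. So Theorem \ref{main}(i) applies, and gives \eqref{dec} with
$\|G\|_{\BMO}\le t=C_0M$. By \eqref{fbound} and \eqref{coerc},
\[
\|h\ff\|^2\le\big(t+t^2/(\epsilon m)\big)[h]^2 . \qedhere
\]
\end{proof}

\section{Proofs of Corollaries \ref{cor-fb} and \ref{cor-dft}}

\begin{proof}[Proof of Corollary \ref{cor-fb}]
The initial reductions follow \cite{MV06}. It suffices to use real $u,v$.
Treating real and imaginary parts separately, we may then assume that the
coefficients are real. With $\mathbf b_1=\mathbf b-\Div A^c$ and
$q=c-\frac12\dv\mathbf b_1$, we have
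\[
\langle\mathcal Lu,v\rangle
=\mathcal S(u,v)-\tfrac12\langle\mathbf b_1,u\nabla v-v\nabla u\rangle,\qquad
\mathcal S(u,v)=\langle q,uv\rangle-\langle A^s\nabla u,\nabla v\rangle .
\]
The form is bounded if and only if its symmetric and skew-symmetric parts are.
By Theorem \ref{thm-comm} with $P=I$ and $\sigma=0$, the skew-symmetric part is
bounded exactly when $\mathbf b_1=\ff+\Div G$ with $|\ff|^2$ admissible and
$G\in\BMO$ skew-symmetric. In that case $c=q+\frac12\dv\ff$. So it remains to
show that $\mathcal S$ is bounded if and only if $A^s\in L^\infty$ and
$q=\dv\mathbf h_0$ with $|\mathbf h_0|^2$ admissible. The ``if'' part follows
from the Cauchy--Schwarz inequality.

Let $\mathcal S$ be bounded. For $u=h\cos(\tau x\cdot\xi)$ and
$v=h\sin(\tau x\cdot\xi)$,
\[
\mathcal S(u,u)+\mathcal S(v,v)
=\mathcal S(h,h)-\tau^2\langle A^s\xi\cdot\xi,h^2\rangle .
\]
Letting $\tau\to\infty$, we get
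$|\langle A^s\xi\cdot\xi,h^2\rangle|\le{\rm const}\,|\xi|^2\|h\|^2$. As in
Lemma \ref{dual}, every nonnegative test function is a limit of squares of
test functions. Hence $A^s\in L^\infty$, and consequently
$|\langle q,uv\rangle|\le K\|\nabla u\|\,\|\nabla v\|$ for some $K>0$.

Form bounded potentials were characterized in \cite{MV02} and \cite{JMV}. For
completeness, we derive the representation of $q$ from Lemma \ref{dual}. Let
$\varphi\in C_0^\infty(\Omega)$, and let $0\le w\in C_0^\infty(\Omega)$ be
positive on $\supp\nabla\varphi$. The function $W=(w^4+\varphi^2)^{1/4}$ is
positive on $\supp\varphi$ and equals $w$ elsewhere. So $W$ and $\varphi/W$
are test functions, and
\[
|\nabla W|\le|\nabla w|+\frac{|\nabla\varphi|}{2w},\qquad
|\nabla(\varphi/W)|\le\frac{|\nabla\varphi|}{w}+|\nabla W| .
\]
Writing $\varphi=W\cdot(\varphi/W)$, we obtain
$|\langle q,\varphi\rangle|\le CK\,\EE(w,\nabla\varphi)$. Apply Lemma
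\ref{dual} with $\sigma=0$, with $Z$ the space of gradients of test functions,
and with $\ell(\nabla\varphi)=-\langle q,\varphi\rangle$. The term $\Div G$
annihilates $Z$. Hence the field $\ff$ provided by the lemma, which we call
$\mathbf h_0$, satisfies $q=\dv\mathbf h_0$. By \eqref{fbound},
$|\mathbf h_0|^2$ is admissible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-dft}]
The lower bound for $T$ follows from Theorem \ref{thm-rep} and the
Lieb--Thirring inequality \cite{LT}, which states that
$\int\rho_\gamma^{1+2/n}dx\le C\Tr(-\Delta\gamma)$ for $0\le\gamma\le1$.

For the upper bound, let $w=\sqrt\rho$ and $\EE(w,\jj)<\infty$. Lewin, Lieb
and Seiringer \cite[Theorem 3]{LLS} proved that there is an operator
$0\le\gamma_0\le1$ with density $\rho$ and
\[
\Tr(-\Delta\gamma_0)\le C\int\rho^{1+2/n}dx+C\|\nabla w\|^2 .
\]
The right-hand side is finite by the Sobolev inequality. Averaging $\gamma_0$
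with its complex conjugate, we may assume that
$\gamma_0=\sum_l\langle\cdot,v_l\rangle v_l$ with real $v_l$. Take $U=(u_k)$
from Theorem \ref{thm-rep}, with $\|\nabla U\|^2\le C\EE(w,\jj)$. Put
$\phi_k=u_k/w$ and $\gamma=\sum_k\phi_k\gamma_0\bar\phi_k$. Then
$0\le\gamma\le\sum_k|\phi_k|^2\le1$, and $\gamma$ is generated by the family
$(v_l\phi_k)_{k,l}$.

These functions belong to $W^{1,2}$, because $ab/s$ is Lipschitz on the cone
$|a|,|b|\le s$. Their gradients vanish a.e.\ on $\{w=0\}$, and on $\{w>0\}$
\[
\nabla(v_l\phi_k)=\phi_k\nabla v_l+\frac{v_l}w(\nabla u_k-\phi_k\nabla w),
\qquad\JJ(v_l\phi_k)=\frac{v_l^2}{w^2}\,\JJ(u_k).
\]
Since $\sum_lv_l^2=w^2$, we get $\rho_\gamma=\rho$, $\jj_\gamma=\jj$, and
\[
\Tr(-\Delta\gamma)\le3\big(\Tr(-\Delta\gamma_0)+\|\nabla U\|^2
+\|\nabla w\|^2\big). \qedhere
\]
\end{proof}

\section{Hardy spaces, BMO, and pointwise estimates}\label{tools}

This section collects the notation and the known results used above. For a
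matrix field $G$ and a vector field $\jj$, we set
\[
(\Div G)_k=\sum_l\partial_lG_{kl},\qquad
(\Curl\jj)_{kl}=\partial_kj_l-\partial_lj_k .
\]
If $G$ is locally integrable and skew-symmetric, and $\jj$ is a test field,
then
\begin{equation}\label{parts}
\sum_{k,l}\int G_{kl}\,(\Curl\jj)_{kl}\,dx=2\langle\Div G,\jj\rangle .
\end{equation}

The real Hardy space $H^1=H^1(\R^n)$ is a Banach space continuously embedded in
$L^1$. It contains all test functions with integral zero, and the Riesz
transforms are bounded on it. By Fefferman's theorem, its dual is
$\BMO(\R^n)$, with equivalent norms, and on such test functions the pairing is
given by the integral of the product. See \cite[Chapters III and IV]{St}.
Norms of vector and matrix fields in these spaces are the sums of the norms of
their entries.

The div-curl theorem of \cite{CLMS} states that
\[
\|\partial_ku\,\partial_lv-\partial_lu\,\partial_kv\|_{H^1}
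\le C\|\nabla u\|\,\|\nabla v\|
\]
for real $u,v\in W^{1,2}(\R^n)$. Up to the factor $2$, these expressions are
the entries of the $\Curl$ of $\JJ(u+iv)=u\nabla v-v\nabla u$. Thus
\begin{equation}\label{clms}
\|\Curl\JJ(u+iv)\|_{H^1}\le C\|\nabla u\|\,\|\nabla v\| .
\end{equation}
Together with \eqref{parts}, this gives a constant $C_1=C_1(n)$ such that
\begin{equation}\label{bmo}
|\langle\Div G,u\nabla v-v\nabla u\rangle|
\le C_1\|G\|_{\BMO}\|\nabla u\|\,\|\nabla v\|
\end{equation}
for skew-symmetric $G$ and real test functions $u,v$.

We also used the pointwise inequality
\begin{equation}\label{haj}
|f(x)-f(y)|\le|x-y|\big(\omega_f(x)+\omega_f(y)\big),
\end{equation}
for $x,y$ outside a null set, with a function $\omega_f\ge0$. If
$f\in W^{1,2}(\R^n)$, it holds with $\|\omega_f\|\le C\|\nabla f\|$; see
Haj{\l}asz \cite{Ha}. If $f\in L^1(\R^n)$ and $\nabla f\in H^1$, it holds with
$\|\omega_f\|_{L^1}\le C\|\nabla f\|_{H^1}$, by a theorem of Koskela and
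Saksman \cite[Theorem 1]{KS}.

Finally, M.~Riesz's extension theorem (see \cite[Sec.~2.6]{Ak}) reads as
follows. Let $\mathcal K$ be a convex cone and $Y_0$ a subspace in a real
vector space $Y$, with $Y=Y_0+\mathcal K$. Then every linear functional on
$Y_0$ which is nonnegative on $Y_0\cap\mathcal K$ extends to a linear
functional on $Y$ which is nonnegative on $\mathcal K$.

\end{document}
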